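\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\pro}{Pro}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\calP}{\mathcal P}
\newcommand{\Rect}{\mathscr R(a,b)}
\newcommand{\Trap}{\mathscr T(a,b)}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\UU}{\mathsf U}
\newcommand{\DD}{\mathsf D}

\begin{document}

\title{Rowmotion on Trapezoid Posets via Parenthesis Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

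\begin{abstract}
Dao, Wellman, Yost-Wolff and Zhang used $K$-jeu-de-taquin and $K$-Knuth equivalence to prove that rowmotion has the same orbit structure on the rectangle and trapezoid posets. We give a short proof that uses no tableaux. Rowmotion is conjugate to toggling by diagonals, and parenthesis matching turns this action on the trapezoid into rotation of binary words. The same computation proves Hopkins's conjecture that down-degree is homomesic on the trapezoid. We also show, without $K$-Knuth equivalence or Hecke permutations, that the bijection of Hamaker, Patrias, Pechenik and Williams commutes with rowmotion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $J(\calP)$ be the set of order ideals of a finite poset $\calP$. \emph{Rowmotion} is the permutation $\row$ of $J(\calP)$ that sends $I$ to the ideal generated by the minimal elements of $\calP\setminus I$. Its study goes back to the 1970s \cite{BS74}; see \cite{SW12} for its history.

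Fix integers $1\le a\le b$ and put $n=a+b$. This paper concerns two subposets of $\mathbb Z^2$ under the componentwise order:
\begin{itemize}
\item the \emph{rectangle} $\Rect=\{(i,j):1\le i\le a,\ 1\le j\le b\}$, and
\item the \emph{trapezoid} $\Trap=\{(i,j):1\le i\le a,\ i\le j\le n-i\}$.
\end{itemize}

Rowmotion on the rectangle is equivalent to rotation of binary words \cite{Sta09,SW12,PR15}. Proctor \cite{Pro83} showed that the two posets have equally many plane partitions of each height. Bijective proofs were found by Stembridge \cite{Ste86} for height one, by Elizalde \cite{Eli15} for height at most two, and by Hamaker, Patrias, Pechenik and Williams \cite{HPPW} in general. The following theorem was conjectured by Hopkins \cite[Conjecture 4.9]{Hop19} and proved by Dao, Wellman, Yost-Wolff and Zhang.

\begin{MT}[\cite{DWYZ}]
The permutations $\row$ of $J(\Trap)$ and $\row$ of $J(\Rect)$ have the same orbit structure.
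\end{MT}

The proof in \cite{DWYZ} rests on the bijection $\varphi$ of \cite{HPPW}, which comes from $K$-theoretic Schubert calculus, and on the $K$-Knuth theory of Buch and Samuel \cite{BS16}. Johnson and Liu \cite{JL23} later obtained the stronger birational statement, using a chain shifting lemma and a sequence of intermediate posets.

Our proof is a computation with words in two letters $\UU,\DD$. A word is \emph{ballot} if no prefix has more $\DD$'s than $\UU$'s. Put
\begin{align*}
\W&=\{\text{words of length $n$ with exactly $a$ letters $\DD$}\},\\
\B&=\{\text{ballot words of length $n$ with at most $a$ letters $\DD$}\}.
\end{align*}
These sets encode the ideals of the rectangle and of the trapezoid. On both posets, rowmotion is conjugate to \emph{promotion} $\pro$, which toggles one diagonal at a time. On $\W$, promotion is the rotation $\rot(w_1w_2\cdots w_n)=w_2\cdots w_nw_1$. Now read $\UU$ and $\DD$ as opening and closing parentheses, and let $\beta$ change every unmatched $\DD$ into $\UU$.

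\begin{theorem}\label{thm:beta}
The map $\beta\colon\W\to\B$ is a bijection, and $\pro\circ\,\beta=\beta\circ\rot$.
\end{theorem}

\begin{example}
For $(a,b)=(2,3)$ there are two orbits. One of them is shown below, with the row lengths of the corresponding ideals. Promotion moves each column cyclically to the right.
\[
\begin{array}{c|ccccc}
\text{ideal of }\mathscr R(2,3)&\emptyset&(1,1)&(2,2)&(3,3)&(3)\\
w&\mathsf{UUUDD}&\mathsf{UUDDU}&\mathsf{UDDUU}&\mathsf{DDUUU}&\mathsf{DUUUD}\\ \hline
\beta(w)&\mathsf{UUUDD}&\mathsf{UUDDU}&\mathsf{UDUUU}&\mathsf{UUUUU}&\mathsf{UUUUD}\\
\text{ideal of }\mathscr T(2,3)&(2,1)&(3,2)&(4)&\emptyset&(1)
\end{array}
\]
\end{example}

\begin{remark}
The closest earlier argument is that of Striker and Williams \cite{SW12}. They proved the conjugacy of rowmotion and promotion, and applied it to the rectangle and to the type $B$ root poset, which is dual to $\mathscr T(a,a)$. The map $\beta$ is also not new: it is the classical matching construction (see \cite{GK76}), and Elizalde \cite{Eli15} uses it to compare the same two posets. What we add is that $\beta$ is equivariant for all $a\le b$. This is in the spirit of White's theorem that promotion of two-row rectangular tableaux rotates noncrossing matchings (see \cite{PPR09}).
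\end{remark}

In \cite{DWYZ} the Main Theorem is deduced from the following statement about $\varphi$. We do not need it for the Main Theorem, but we give it a short proof as well.

\begin{theorem}[{\cite[Theorem 1.1]{DWYZ}}]\label{thm:phi}
The bijection $\varphi\colon J(\Rect)\to J(\Trap)$ satisfies $\varphi\circ\row=\row\circ\,\varphi$.
\end{theorem}

Finally, let $\ddeg(I)$ be the number of maximal elements of $I$. The next result was also conjectured by Hopkins \cite{Hop19}. It was known for $a=b$ and for $a\le3$ \cite{Hop19,DWYZ}, and we know of no earlier proof in general.

\begin{theorem}\label{thm:homomesy}
On every rowmotion orbit in $J(\Trap)$, the average of $\ddeg$ is $ab/(a+b)$.
\end{theorem}

Section~\ref{sec:prelim} recalls toggles and translates promotion into words. Section~\ref{sec:beta} proves Theorem~\ref{thm:beta} and the Main Theorem; the only result quoted up to that point is the toggle description of rowmotion. Sections~\ref{sec:phi} and~\ref{sec:homomesy} are independent of each other and prove Theorems~\ref{thm:phi} and~\ref{thm:homomesy}.

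\section{Preliminaries}\label{sec:prelim}

Throughout, $\calP$ is $\Rect$ or $\Trap$. We call $(i,j)$ the \emph{box} in row $i$ and column $j$. Two boxes are \emph{adjacent} if they differ by a unit vector; in $\calP$ this happens exactly when one covers the other.

\subsection{Rowmotion and promotion}

The \emph{toggle} $\tau_p$ is the involution of $J(\calP)$ that adds or removes the box $p$ if the result is an ideal, and otherwise does nothing. Toggles at nonadjacent boxes commute. Cameron and Fon-der-Flaass \cite{CF95} showed that $\row$ is obtained by applying all the toggles once, in the reverse order of any linear extension. Thus $\row$ toggles the boxes in decreasing order of $i+j$. Define $\pro$ by toggling them in increasing order of $i-j$.

The next lemma is a case of the main theorem of \cite{SW12}. We include the standard source-to-sink argument.

\begin{lemma}\label{lem:conj}
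The permutations $\row$ and $\pro$ of $J(\calP)$ are conjugate.
\end{lemma}

\begin{proof}
Call $g\colon\calP\to\mathbb Z$ a \emph{height function} if its values at adjacent boxes differ by exactly $1$, and let $c_g$ apply all toggles in increasing order of $g$. Then $\row=c_g$ for $g(i,j)=-i-j$, and $\pro=c_h$ for $h(i,j)=i-j$. We show that $c_g$ is conjugate to $c_h$ whenever $h-g$ is even and nonnegative, by induction on $\sum(h-g)$.

If $g\ne h$, choose a box $p$ with $g(p)<h(p)$ and $g(p)$ as small as possible. A neighbor $q$ with $g(q)=g(p)-1$ would have $h(q)=g(q)\le h(p)-3$, which is impossible. So $c_g$ toggles $p$ before all its neighbors. Raising $g(p)$ by $2$ gives a height function $g'\le h$ for which $p$ is toggled after all its neighbors. Hence $c_{g'}=\tau_pc_g\tau_p$.
\end{proof}

\subsection{Order ideals as words}\label{subsec:words}

Let $\lambda_i$ be the number of boxes in row $i$ of an ideal. We use the usual encoding of an ideal by its boundary path.

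For the rectangle, $b\ge\lambda_1\ge\dots\ge\lambda_a\ge0$. Placing the $i$th $\DD$ in position $b+i-\lambda_i$ identifies $J(\Rect)$ with $\W$. Adding the box $(i,j)$ moves a $\DD$ from position $k+1$ to position $k=b+i-j$. So the toggles on the diagonal $i-j=k-b$ together exchange the letters in positions $k$ and $k+1$. Doing this for $k=1,\dots,n-1$ carries the first letter to the end. Thus $\pro=\rot$ on $\W$.

For the trapezoid, the nonzero row lengths satisfy $\lambda_1>\dots>\lambda_r>0$, with $r\le a$ and $\lambda_i\le n+1-2i$. Place the $i$th $\DD$ in position $n+1-\lambda_i$, for $i\le r$. The bound on $\lambda_i$ says that this position is at least $2i$, which is the ballot condition. This identifies $J(\Trap)$ with $\B$. Adding a box $(i,j)$ with $j>i$ moves a $\DD$ from position $k+1$ to position $k=n+i-j$. Adding a box $(i,i)$ changes the last letter from $\UU$ to $\DD$. So the toggles on the diagonal $i-j=k-n$ together act as $\sigma_k$, where
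\begin{itemize}
\item for $k<n$, $\sigma_k$ exchanges the letters in positions $k$ and $k+1$ if the result is in $\B$;
\item $\sigma_n$ changes the last letter if the result is in $\B$.
\end{itemize}
In the remaining cases $\sigma_k$ does nothing. (The diagonal for $k=1$ is empty, and $\sigma_1$ is the identity.) Thus $\pro=\sigma_n\circ\dots\circ\sigma_1$ on $\B$.

\section{Commuting of Promotion and $\beta$}\label{sec:beta}

A \emph{Dyck word} is a ballot word, possibly empty, with equally many $\UU$'s and $\DD$'s. Every word factors uniquely as
\[
x_0\,\DD\,x_1\cdots\DD\,x_m\,\UU\,x_{m+1}\cdots\UU\,x_{m+m'}
\]
with Dyck words $x_i$. The displayed letters are the \emph{unmatched} ones. For a word of any length, $\beta$ changes the unmatched $\DD$'s to $\UU$'s. The result is a ballot word with the same matched pairs.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
If $w\in\W$ has $m$ unmatched $\DD$'s, then $\beta(w)\in\B$ has $a-m$ letters $\DD$. Conversely, a word in $\B$ with $a-m$ letters $\DD$ has $2m+b-a\ge m$ unmatched $\UU$'s. Changing the first $m$ of them to $\DD$'s gives its unique preimage in $\W$. So $\beta$ is a bijection.

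The maps $\sigma_1,\dots,\sigma_{n-1}$ try to carry a letter from left to right. A $\DD$ can always move to the right. A $\UU$ can always move through a ballot word, because inserting a $\UU$ anywhere in a ballot word leaves it ballot. There are three cases, according to the first letter of $w\in\W$.

\smallskip
\noindent\textbf{Case 1:} \emph{$w$ begins with a matched $\UU$.} Write $w=\UU x\DD y$ with $x$ a Dyck word, so that $\beta(w)=\UU x\DD\beta(y)$. The $\UU$ moves through $x$, but it cannot pass the $\DD$, since $x\DD$ is not ballot. That $\DD$ is then carried to the end, where $\sigma_n$ changes it:
\[
\UU\,x\,\DD\,\beta(y)\ \longmapsto\ x\,\UU\,\DD\,\beta(y)\ \longmapsto\ x\,\UU\,\beta(y)\,\DD\ \longmapsto\ x\,\UU\,\beta(y)\,\UU.
\]
In $\rot(w)=x\DD y\UU$ the displayed $\DD$ is unmatched, so $\beta(\rot(w))=x\UU\beta(y)\UU$ as well.

\smallskip
\noindent\textbf{Case 2:} \emph{$w$ begins with an unmatched $\UU$.} Then $w=\UU y$ with $y$ ballot, and $\beta(w)=w$. The $\UU$ is carried to the end. It stays a $\UU$, because $y$ already has $a$ letters $\DD$. So $\pro(\beta(w))=y\UU=\beta(\rot(w))$.

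\smallskip
\noindent\textbf{Case 3:} \emph{$w$ begins with $\DD$.} Write $w=\DD y$, so that $\beta(w)=\UU\beta(y)$. The $\UU$ is carried to the end. It becomes a $\DD$, because $\beta(y)$ has fewer than $a$ letters $\DD$ and at least $b\ge a$ letters $\UU$. So $\pro(\beta(w))=\beta(y)\DD$. Since $y$ has more $\UU$'s than $\DD$'s, the last letter of $\rot(w)=y\DD$ is matched, and $\beta(\rot(w))=\beta(y)\DD$ as well.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:conj}, Section~\ref{subsec:words} and Theorem~\ref{thm:beta}, there are equivariant bijections
\[
(J(\Rect),\row)\cong(\W,\rot)\cong(\B,\pro)\cong(J(\Trap),\row).\qedhere
\]
\end{proof}

\section{Commuting of Rowmotion and $\varphi$}\label{sec:phi}

We keep the plan of \cite{DWYZ}: both $\varphi$ and rowmotion are computed by slides, so it suffices to find an invariant of slides that recovers the ideal. In place of Hecke permutations we use an invariant that can be checked on a single swap and read directly from a tableau.

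\subsection{Slides and the bijection $\varphi$}

We work in the \emph{ordinary} plane $\mathbb Z_{>0}^2$ or in its \emph{shifted} half $\{(i,j):i\le j\}$. A \emph{tableau} is a strictly increasing filling, by positive integers, of a difference $\lambda/\mu$ of finite ideals of the plane. It is \emph{straight} if $\mu=\emptyset$.

To perform a $K$-jeu-de-taquin \emph{slide} \cite{TY09}, put $\bullet$ in some maximal boxes of $\mu$, apply the $v$-swap for $v=1,2,\dots$ in turn, and erase the $\bullet$'s. The \emph{$v$-swap} simultaneously changes each $v$ adjacent to a $\bullet$ into $\bullet$, and each $\bullet$ adjacent to a $v$ into $v$. It is an involution. Just before it, the filling is strictly increasing for the order in which $v-1<\bullet<v$. Just after it, the filling is strictly increasing for the order in which $v<\bullet<v+1$.

The poset $\calP$ is graded by $\rank(i,j)=i+j-1$, with ranks $1,\dots,n-1$. Its tableaux with entries at most $n$ are therefore the fillings
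\[
T_I(x)=\begin{cases}\rank(x)&\text{if }x\in I,\\ \rank(x)+1&\text{if }x\notin I,\end{cases}
\qquad I\in J(\calP).
\]
We regard all of these as shifted tableaux, moving the rectangle $a-1$ columns to the right after filling it. For $I\in J(\Rect)$, slide $T_I$ into the staircase $\{(i,j):i\le j<a\}$, one rank at a time from the highest. By \cite{HPPW} the result is a straight tableau of shape $\Trap$, and $\varphi(I)$ is defined by declaring it to be $T_{\varphi(I)}$. This is all we use about $\varphi$.

Rowmotion is also computed by a slide. This is known \cite{DPS17,DSV19,DWYZ}; here is a direct proof.

\begin{lemma}\label{lem:slide}
Let $I\in J(\calP)$ and $I'=\row(I)$. In $T_{I'}$, replace the entry $1$, if there is one, by $\bullet$, and apply the $v$-swaps for $v=2,\dots,n$. The result has entry $T_I(x)+1$ where $T_I(x)<n$, and $\bullet$ elsewhere.
\end{lemma}

\begin{proof}
Since $I'\setminus I=\max(I')=\min(\calP\setminus I)$, we have:
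\begin{enumerate}
\item[(i)] $x\in I\cap I'$ if and only if some box covering $x$ lies in $I'$;
\item[(ii)] $x\notin I\cup I'$ if and only if some box covered by $x$ lies outside $I$.
\end{enumerate}
Let $F_v(x)$ be $T_I(x)+1$ if $T_I(x)<v$, be $T_{I'}(x)$ if $T_{I'}(x)>v$, and be $\bullet$ otherwise. The first two cases are disjoint because $|T_I-T_{I'}|\le1$. Then $F_1$ is the initial filling and $F_n$ is the claimed result, so we must show that the $v$-swap takes $F_{v-1}$ to $F_v$.

In both fillings, the boxes holding $\bullet$ or $v$ form the set $S=\{x:T_I(x)\ge v-1,\ T_{I'}(x)\le v\}$, and the fillings agree outside $S$. The boxes of $S$ are as follows.
\[
\begin{array}{c|c|cccc|c}
\text{rank}&v-2&\multicolumn{4}{c|}{v-1}&v\\
\text{box}&\notin I&\in I\cap I'&\in I'\setminus I&\in I\setminus I'&\notin I\cup I'&\in I'\\ \hline
F_{v-1}&\bullet&\bullet&\bullet&v&v&v\\
F_v&v&v&\bullet&v&\bullet&\bullet
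\end{array}
\]
By (i) and (ii), any two adjacent boxes of $S$ hold $\bullet$ and $v$ in $F_{v-1}$. So the swap changes exactly the boxes of $S$ that have a neighbor in $S$. All boxes of $S$ of rank $v-2$ or $v$ have one, since $\calP$ is graded. By (i) and (ii), a box of rank $v-1$ has one exactly when it lies in $I\cap I'$ or outside $I\cup I'$. This agrees with the table.
\end{proof}

\subsection{Grids}

\begin{definition}
A \emph{$k$-grid of size $p\times q$} in an ordinary filling is an array of boxes $x_{r,s}$ ($1\le r\le p$, $1\le s\le q$), not necessarily distinct, such that
\begin{itemize}
\item $x_{r,s}$ holds the entry $k+r+s-1$;
\item $x_{r+1,s}$ lies in a later row than $x_{r,s}$, and $x_{r,s+1}$ lies in a later column than $x_{r,s}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:straight}
A straight ordinary tableau $T$ contains a $0$-grid of size $p\times q$ if and only if $(p,q)$ is a box of $T$ and $T(p,q)=p+q-1$.
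\end{lemma}

\begin{proof}
Any grid has $x_{p,q}\ge(p,q)$. So for a $0$-grid, $(p,q)$ is a box of $T$ and
\[
p+q-1\le T(p,q)\le T(x_{p,q})=p+q-1.
\]
Conversely, if $T(p,q)=p+q-1$, then $x_{r,s}=(r,s)$ is a $0$-grid.
\end{proof}

The next lemma is a two-dimensional analogue of the invariance of longest increasing subsequences under slides, due to Thomas and Yong \cite[Theorem 6.1]{TY09}.

\begin{lemma}\label{lem:grid}
Whether an ordinary tableau contains a $k$-grid of size $p\times q$ is unchanged by a slide.
\end{lemma}

\begin{proof}
Suppose that there is a grid just before the $v$-swap. We replace each $x_{r,s}=(i,j)$ that holds $v$ and is adjacent to a $\bullet$ by a suitable adjacent box holding $\bullet$, which will hold $v$ after the swap. No grid condition relates two boxes with the same entry, so these choices are independent. The candidates are $(i,j-1)$ and $(i-1,j)$, and both preserve the conditions involving $x_{r+1,s}$ and $x_{r,s+1}$.

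Suppose that $(i,j-1)$ holds $\bullet$ but is unsuitable. Then $x_{r,s-1}$, which holds $v-1$, lies in column $j-1$. Since $v-1<\bullet<v$ are consecutive, it follows that $x_{r,s-1}=(i-1,j-1)$ and that $(i-1,j)$ also holds $\bullet$. The same holds with rows and columns exchanged. So if no choice is suitable, then
\[
x_{r,s-1}=x_{r-1,s}=(i-1,j-1).
\]
Now $x_{r-1,s-1}$ holds $v-2$ and lies in both an earlier row and an earlier column than this box. Hence some box has an entry strictly between $v-2$ and $v-1$, which is absurd. So there is a grid after the swap.

For the converse, rotate the fillings by $180^\circ$ and replace each entry $u$ by $N-u$, with $N$ large. This turns the inverse of the $v$-swap into an $(N-v)$-swap of the kind just treated, and turns $k$-grids of size $p\times q$ into $(N-k-p-q)$-grids of that size.
\end{proof}

Following \cite{BS16}, we \emph{double} a shifted tableau by taking its union with its reflection in the main diagonal. Swaps commute with doubling, so shifted slides become ordinary slides. For an ideal $I$ of either poset, put
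\[
G_k(I)=\{(p,q)\in\Trap:\text{the double of $T_I$ contains a $k$-grid of size }p\times q\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
We have
\begin{align*}
G_0(I)&=I&&\text{for }I\in J(\Trap),\\
G_k(\varphi(I))&=G_k(I)&&\text{for }I\in J(\Rect),\\
G_1(\row(I))&=G_0(I)&&\text{for ideals $I$ of either poset.}
\end{align*}
The first identity is Lemma~\ref{lem:straight}, and the second follows from Lemma~\ref{lem:grid}. The third follows from Lemmas~\ref{lem:slide} and~\ref{lem:grid}, because a $1$-grid does not use the entry $1$, and a $0$-grid with $p+q\le n$ does not use the entry $n$.

The first and third identities give $G_1(I)=\row^{-1}(I)$ on the trapezoid. Hence for $I\in J(\Rect)$,
\[
\row^{-1}(\varphi(\row(I)))=G_1(\varphi(\row(I)))=G_1(\row(I))=G_0(I)=G_0(\varphi(I))=\varphi(I).\qedhere
\]
\end{proof}

\begin{remark}
The proof gives a formula for $\varphi$ on ideals that involves no slides: $\varphi(I)=G_0(I)$. The analogues of Theorem~\ref{thm:phi} for the two other doppelg\"anger pairs of \cite{HPPW} are checked in \cite{DWYZ} by inspection and by computer. We do not revisit them.
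\end{remark}

\section{Down-Degree Homomesy}\label{sec:homomesy}

We return to Section~\ref{sec:beta} and count the boxes that promotion adds.

\begin{proof}[Proof of Theorem~\ref{thm:homomesy}]
Since $\max(\row(I))=\row(I)\setminus I$, the sum of $\ddeg$ over a rowmotion orbit is the number of toggles that add a box during one trip around the orbit. Each step in the proof of Lemma~\ref{lem:conj} only changes the starting point of this cyclic sequence of toggles, after reordering commuting ones. It therefore preserves both this number and the size of the orbit. So it is enough to show that $n$ consecutive applications of $\pro$ to a word of $\B$ add $ab$ boxes in total.

A box is added when a $\UU$ is carried past a $\DD$, and when the last letter changes to $\DD$. In the three cases of Section~\ref{sec:beta}, the number of boxes added by applying $\pro$ to $\beta(w)$ is thus
\begin{enumerate}
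\item the number of matched pairs in $x$;
\item $a$;
\item one more than the number of matched pairs in $w$.
\end{enumerate}
By Theorem~\ref{thm:beta}, we must sum these numbers over the $n$ rotations of a word in $\W$.

Write the word around a circle and match parentheses cyclically. This gives $a$ arcs, each running from a $\UU$ to a $\DD$, and leaves $b-a$ letters $\UU$ unmatched. Any two arcs are nested or disjoint. The matched pairs of a rotation are the arcs that do not pass over the point where the circle is cut.

Let an arc $A$ strictly contain $d_A$ arcs and be strictly contained in $e_A$ arcs. The rotation starting at the $\UU$ of $A$ contributes $d_A$. The rotation starting at the $\DD$ of $A$ has $a-1-e_A$ matched pairs, so it contributes $a-e_A$. Each of the other $b-a$ rotations contributes $a$. Both $\sum d_A$ and $\sum e_A$ count the nested pairs of arcs, so the total is
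\[
\sum_A(d_A+a-e_A)+(b-a)a=a^2+(b-a)a=ab.\qedhere
\]
\end{proof}

The average of $\ddeg$ on each orbit of the rectangle is also $ab/(a+b)$ \cite{PR15}. Hence every bijection $J(\Rect)\to J(\Trap)$ that commutes with rowmotion preserves both the size and the total down-degree of each orbit. This proves both parts of \cite[Conjecture 4.9]{Hop19} for the rectangle and the trapezoid.

\end{document}
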